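\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\agr}{agr}

\begin{document}
\title{A Short Proof that Economic Efficiency Requires Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobzinski, Nisan and Oren proved that a planner who receives a single message from
each XOS bidder cannot allocate $m$ items to within a factor of $m^{1/4-\epsilon}$ of
the optimal welfare, unless the messages are exponentially long. We give a short,
self-contained proof. Its only tool is a one-line bound on how well a random string
can agree with a member of a fixed list. An appendix shows that the exponent $1/4$
is best possible for randomized protocols.
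\end{abstract}

\section{Introduction}

Can an economy be run from reports that its members file once and never revise?
Hayek \cite{H45} held that the relevant knowledge is too widely dispersed to be
collected by a planner. Dobzinski, Nisan and Oren \cite{DNO14} made this view precise
in the language of communication complexity. Their main theorem concerns combinatorial
auctions with $m$ items. When the bidders are subadditive and may interact, polynomial
communication yields half of the optimal welfare \cite{F09}. When they all speak once
and at the same time, a polynomial factor is lost, even for the subclass of XOS
valuations. We give a new proof of this theorem, in the following form.

\vspace{0.1in}
\noindent{\bf Theorem:} Fix $0<\epsilon\le\frac14$. A simultaneous protocol,
deterministic or randomized, that finds an $m^{1/4-\epsilon}$-approximate allocation
for XOS bidders must use messages of $2^{\Omega(m^{4\epsilon})}$ bits.
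\vspace{0.1in}

\noindent This contains Theorem 5.1 of \cite{DNO14}, where the bound on the message
length has the form $2^{m^{\Omega(\epsilon)}}$. As there, the hard instances have at
most $m$ bidders.

The original proof hides one useful set among the many sets that each bidder likes. It
introduces a two-player ``set seeking'' problem whose objective is a ratio, proves it
hard by several Chernoff bounds and a union bound over messages, and then reduces it
to the auction. We keep the idea of a hidden set, but build the instance from cyclic
shifts. The hidden sets then partition the items exactly, so the optimum needs no
estimate. More importantly, giving an item to the right bidder amounts to guessing one
symbol of a long random string. The welfare can therefore be bounded one item at a
time, with no intermediate problem about sets, no tail bounds and no information
theory.

Two later lines of work prove related bounds. Assadi \cite{A17} uses information theory
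to show that a simultaneous protocol with short messages cannot \emph{estimate the
value} of the optimum to within $m^{1/3-\epsilon}$. As he points out, this does not
imply the theorem above, and for simultaneous protocols finding an allocation can be
strictly easier than estimating the value \cite{BMW18}. The second line does treat
allocations. Dobzinski, Ron and Vondr\'ak \cite{DRV22} prove a bound of $m^{1/16}$ for
the narrower class of gross substitutes. Qiu \cite{Q26} refines the constructions of
\cite{A17,DRV22} on the way to lower bounds for dominant strategy mechanisms, with
exponent $1/5$ for XOS bidders. To our knowledge the original proof is the only earlier
one that reaches the exponent $1/4$ for allocations.

We borrow from these papers. The small common center, the hidden sets and the basic
sizes come from \cite{DNO14}. Indexing the clauses by a family with small overlaps, with
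one secret index for all bidders, comes from \cite{A17}. Groups of bidders in which only
one member wants a given set appear in \cite{DRV22,Q26}. Lemma~\ref{lem-agree} is a case
of the textbook maximal inequality \cite[Section 2.5]{BLM13}, and our second use of it
is a form of the classic one-way lower bound for the index problem (see \cite{KNR99}).
Our contribution is an instance for which this one inequality suffices.

\paragraph{Open Questions.}
The simultaneous protocol of \cite{DNO14} has ratio $\tilde O(m^{1/3})$, and
Assadi \cite{A17} suggested that the exponent $1/4$ might be attainable.
Appendix~\ref{app-alg}, on which the lower bound does not depend, confirms this with a
randomized protocol. Can a deterministic protocol do as well? What is the right exponent
for submodular bidders?

\section{Preliminaries}

\noindent\textbf{Combinatorial Auctions.} There are $n$ players and a set $M$ of $m$
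items. Player $i$ holds a monotone valuation $v_i:2^M\to\mathbb R$ with
$v_i(\emptyset)=0$. An allocation consists of disjoint bundles $A_1,\dots,A_n$, and its
welfare is $\sum_i v_i(A_i)$. A valuation is \emph{XOS} if it is a maximum of nonnegative
additive functions. An example is $v(A)=\max_j|A\cap S_j|$, for any sets $S_j$. Every XOS
valuation is \emph{subadditive}: $v(A\cup B)\le v(A)+v(B)$.

\vspace{0.1in}\noindent\textbf{Simultaneous Protocols.} Each player sends $l$ bits that
depend only on his valuation, and the planner maps the $n$ messages to an allocation.
(Messages of varying length can be padded at the cost of one bit.) In a randomized
protocol all parties may also use public and private coins. A protocol is an
$\alpha$-approximation if on every instance its expected welfare is at least $1/\alpha$
times the optimum.

\vspace{0.1in}\noindent\textbf{Agreement.} Let $[N]=\{1,\dots,N\}$, and let $\Z_k$ denote
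the integers modulo $k$. For $g,u\in\Z_k^N$, let $\agr(g,u)$ be the number of positions
$j$ with $g(j)=u(j)$.

\begin{lemma}\label{lem-agree}
Fix a nonempty set $G\subseteq\Z_k^N$ of at most $2^L$ strings, and let $u\in\Z_k^N$ be
uniformly random. Then $E[\max_{g\in G}\agr(g,u)]\le L+2N/k$.
\end{lemma}
\begin{proof}
Call the maximum $X$. By convexity and the independence of the positions of $u$,
\[
2^{E[X]}\le E[2^X]\le\sum_{g\in G}E\big[2^{\agr(g,u)}\big]=|G|\,(1+1/k)^N\le 2^{L+2N/k}.
\qedhere
\]
\end{proof}

\section{A Lower Bound for XOS Combinatorial Auctions}\label{sec-lb}

\begin{theorem}\label{thm-main}
Let $k,d$ be positive integers. For $n=k^3$ XOS bidders and $m=dk^4$ items, no
deterministic or randomized simultaneous protocol with message length $l\le 2^d/k^2$ has
approximation ratio smaller than $k/7$.
\end{theorem}

The theorem of the introduction follows. Given $\epsilon$ and a large $m$, take
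$k=\lceil 8m^{1/4-\epsilon}\rceil$ and $d=\lfloor m/k^4\rfloor=\Omega(m^{4\epsilon})$, and
make the remaining $m-dk^4$ items worthless. Then $k/7>m^{1/4-\epsilon}$ and
$2^d/k^2=2^{\Omega(m^{4\epsilon})}$.

We now describe the hard distribution $D$. Put $r=dk$ and $t=2^d$.
\begin{itemize}
\item The items are the triples (row, column, color) in $[r]\times\Z_{k^2}\times\Z_k$.
The players are the pairs $(a,p)\in\Z_{k^2}\times\Z_k$. The $k$ players with first
coordinate $a$ form \emph{team} $a$.

\item Choose, uniformly and independently, \emph{words} $w_1,\dots,w_t\in\Z_k^r$, a
\emph{secret index} $J\in[t]$, a \emph{table} $Y:[r]\times\Z_k\to\Z_{k^2}$, and for each
team $a$ a string $s_a\in\Z_k^t$.

\item The table $Y_a$ of team $a$ is obtained from $Y$ by adding $a$ to the $r$ entries
in positions $(x,w_J(x))$, $x\in[r]$.

\item Player $(a,p)$ has the XOS valuation $v_{a,p}(A)=\max_{j\in[t]}|A\cap S_{a,p,j}|$,
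where
\[
S_{a,p,j}=\big\{\big(x,\;Y_a(x,w_j(x)),\;p+s_a(j)\big)\;:\;x\in[r]\big\}.
\]
\end{itemize}

In words, the table lists $k$ columns in each row, possibly with repetitions. The word
$w_j$ selects one of them in each row, and $s_a(j)$ says which member of the team wants
which color there. The teams have the same table except along $w_J$, so they crowd onto
a few items unless they use their $J$th sets. A shifted random table is again a random
table, so no team knows $J$, and its messages are too short to describe much of $s_a$.
The planner may discover $J$ by comparing messages, but by then it is too late to ask
for $s_a(J)$.

Theorem~\ref{thm-main} follows from the next two lemmas. The second is stated for
deterministic protocols. It applies to each outcome of the coins of a randomized
protocol, and hence to their average.

\begin{lemma}\label{lem-opt}
Every instance drawn from $D$ has an allocation of welfare $m$.
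\end{lemma}
\begin{proof}
Each item can be written in exactly one way as
\[
e_{x,a,c}=\big(x,\;Y(x,w_J(x))+a,\;c\big),\qquad (x,a,c)\in[r]\times\Z_{k^2}\times\Z_k .
\]
This item lies in the $J$th set of exactly one player, namely $(a,\,c-s_a(J))$, whom we
call its \emph{owner}. Give every item to its owner.
\end{proof}

\begin{lemma}\label{lem-alg}
A deterministic simultaneous protocol with $l\le t/k^2$ has expected welfare at most
$7m/k$ on $D$.
\end{lemma}

We first show that little welfare is available except from items that reach their owners
(Subsection~\ref{sub-other}), and then that few items do (Subsection~\ref{sub-owner}).
By monotonicity we may assume that the planner always allocates all items.

\subsection{The Other Sets Are Worth Little}\label{sub-other}

Let $R$ be the number of items that the protocol gives to their owners.

\begin{claim}\label{clm-other}
The expected welfare is at most $E[R]+4m/k$.
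\end{claim}
\begin{proof}
Define the \emph{center} $C=\{(x,Y(x,u),c): x\in[r],\ u,c\in\Z_k\}$, which has at most
$rk^2=m/k$ items, and let $\Delta=\max_{j\ne J}\agr(w_j,w_J)$. The item of $S_{a,p,j}$ in
row $x$ lies in $C$ whenever $w_j(x)\ne w_J(x)$. So for $j\neq J$ at most $\Delta$ items
of $S_{a,p,j}$ lie outside $C$, and for every bundle $A$,
\[
v_{a,p}(A)\le|A\cap S_{a,p,J}|+|A\cap C|+\Delta .
\]
Summing over the players, the welfare is at most $R+m/k+n\Delta$. Now fix $J$ and the
words other than $w_J$, and apply Lemma~\ref{lem-agree} with $u=w_J$. This gives
$E[\Delta]\le d+2r/k=3d$, and so $nE[\Delta]\le 3dk^3=3m/k$.
\end{proof}

\subsection{Few Items Reach Their Owners}\label{sub-owner}

\begin{claim}\label{clm-owner}
For each fixed $(x,a,c)$, the item $e_{x,a,c}$ goes to its owner with probability at most
$3/k$.
\end{claim}
\begin{proof}
For any fixed words and $J$, the map $Y\mapsto Y_a$ is a bijection. Hence the words, $J$,
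$Y_a$ and the strings of the teams are uniform and independent. Condition on the words,
on $Y_a$, and on all $s_b$ with $b\ne a$. Only $J$ and $s_a$ remain random, and they are
still uniform and independent. Moreover:
\begin{itemize}
\item The valuations in team $a$, and so the $kl$ bits that it sends, are determined by
$s_a$ alone. Denote these bits by $\pi(s_a)$.
\item The table $Y$ is determined by $J$ alone. Therefore so are the item $e_{x,a,c}$ and
the valuations and messages of all the other teams.
\end{itemize}
We can thus define, for each $\pi\in\{0,1\}^{kl}$, a fixed string $g_\pi\in\Z_k^t$ as
follows. If the planner gives $e_{x,a,c}$ to player $(b,p)$ when $J=j$ and team $a$ sends
$\pi$, set $g_\pi(j)=c-p$.

The owner of the item is $(a,c-s_a(J))$, so he receives it only if
$g_{\pi(s_a)}(J)=s_a(J)$. As $J$ is uniform and independent of $s_a$, the probability of
this equality is
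\[
\frac1t\,E\big[\agr(g_{\pi(s_a)},s_a)\big]
\;\le\;\frac1t\,E\big[\max_\pi\agr(g_\pi,s_a)\big]
\;\le\;\frac{kl}{t}+\frac2k\;\le\;\frac3k ,
\]
where the middle inequality is Lemma~\ref{lem-agree} with $u=s_a$.
\end{proof}

Summing over the $m$ triples $(x,a,c)$ gives $E[R]\le 3m/k$. With Claim~\ref{clm-other}
this proves Lemma~\ref{lem-alg}, and the proof of Theorem~\ref{thm-main} is complete.

\appendix

\section{A Simultaneous $\tilde O(m^{1/4})$-Approximation}\label{app-alg}

This appendix shows that the exponent in the lower bound cannot be raised. We assume
that values are integers of $poly(m)$ bits. The notation $\tilde O$ hides powers of
$\log m$.

\begin{theorem}
Subadditive bidders admit a randomized simultaneous protocol with message length
$poly(m)$ and approximation ratio $\tilde O(m^{1/4})$.
\end{theorem}

Call a bundle $B$ \emph{$\mu$-supported} for player $i$ if $v_i(S)\ge\mu|S|$ for all
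$S\subseteq B$ (see \cite{D07}). The messages below, and allocations (a) and (c), follow
the $\tilde O(m^{1/3})$ protocol of \cite{DNO14} and its analysis. The gain comes from
adding (b).

\subsubsection*{The Algorithm}
\begin{enumerate}
\item Player $i$ sends $v_i(M)$. For all powers of two $\mu\in[\frac1{4m},v_i(M)]$ and
$\sigma\in[1,m]$, he also sends a maximal family $\mathcal S_i(\mu,\sigma)$ of disjoint
$\mu$-supported bundles of size $\sigma$. For larger $\mu$ the family is empty.
\item Let $V=\max_i v_i(M)$, which we may assume is positive. The planner picks powers
of two $\mu\in[\frac V{4m},V]$ and $\sigma,h\in[1,m]$ uniformly and independently. Player
$i$ is \emph{active} if $h\le|\mathcal S_i(\mu,\sigma)|<2h$. Let $U_i$ be the union of the
bundles in this family.
\item The planner applies one of three rules, each with probability $\frac13$.
\begin{enumerate}
\item Output a maximum matching of active players $i$ to items of $U_i$.
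\item Give each item $j$ to a uniformly random active player $i$ with $j\in U_i$, if there
is one.
\item Draw one bundle from the family of each active player, uniformly and independently.
Give each drawn item to a player for whom it was drawn.
\end{enumerate}
\end{enumerate}

\begin{proof}
We first find a good triple $(\mu,\sigma,h)$. Let $(O_1,\dots,O_n)$ be an optimal
allocation, of welfare $OPT\ge V$. Let $f_i(\mu)$ be the maximum of $v_i(B)-\mu|B|$ over
$B\subseteq O_i$, attained at $B_i(\mu)$. The bundle $B=B_i(\mu)$ is $\mu$-supported, since
$v_i(S)\ge v_i(B)-v_i(B\setminus S)\ge\mu|S|$ for $S\subseteq B$. Also
$\mu|B_i(\mu)|\ge f_i(\mu)-f_i(2\mu)$. Sum this over the planner's choices of $\mu$. The
smallest is at most $\frac V{2m}$, and $f_i$ vanishes at twice the largest, so
\[
\sum_\mu\sum_i\mu|B_i(\mu)|\ge\sum_i\Big(v_i(O_i)-\frac{V}{2m}|O_i|\Big)\ge\frac{OPT}2 .
\]
Fix the $\mu$ that contributes most. For each $i$ with $B_i(\mu)\neq\emptyset$, take the
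largest power of two $\sigma$ with $2\sigma-1\le|B_i(\mu)|$. Then $|B_i(\mu)|<4\sigma$. By
maximality of $\mathcal S_i(\mu,\sigma)$, fewer than $\sigma$ items of $B_i(\mu)$ lie
outside $U_i$, so at least $\sigma$ lie inside, and $i$ is active for some $h$. Now group
these players by $(\sigma,h)$. We obtain a triple $(\mu,\sigma,h)$ and a set $Q$ of $q$
active players with disjoint $\mu$-supported bundles $\Phi_i\subseteq U_i$ of size
$\sigma$, such that $W=\mu\sigma q=\Omega(OPT/\log^3m)$. The planner picks this triple with
probability $\Omega(1/\log^3 m)$. Suppose that he does.

Rule (a) matches at least $q$ players, so its welfare is at least $W/\sigma$.

Let $c_j$ be the number of active players with $j\in U_i$, and let
$\Phi=\bigcup_{i\in Q}\Phi_i$. Rule (b) has expected welfare at least
$\mu\sum_{j\in\Phi}1/c_j$. Rule (c) earns at least $\mu$ per drawn item, and draws $j$ with
probability at least $1-e^{-c_j/(2h)}\ge\frac14\min(1,c_j/h)$. For $j\in\Phi$, one of $1/c_j$
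and $\min(1,c_j/h)$ is at least $1/\sqrt h$. Hence the expected welfares of (b) and (c) add
up to at least $W/(4\sqrt h)$.

For a second bound on (c), let $c'_j\le\min(c_j,q)$ count only the players of $Q$. Then
$\sum_jc'_j\ge qh\sigma$ and $\min(1,c_j/h)\ge c'_j/\max(q,h)$. So (c) has expected welfare
at least $\frac W4\min(1,h/q)$.

Finally, $\sigma\cdot(\sqrt h)^2\cdot(q/h)=\sigma q\le m$, so one of $\sigma$, $\sqrt h$ and
$q/h$ is at most $m^{1/4}$. In each case the three expected welfares add up to at least
$W/(4m^{1/4})$. The approximation ratio is therefore $O(m^{1/4}\log^6m)$.
\end{proof}

\end{document}
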